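\documentclass[reqno]{amsart}
\usepackage{lmodern,amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\def\1{\mathbf 1}
\def\K{\mathbb K}
\def\W{\mathrm W}

\begin{document}

\title[Free Wick polynomials and Taylor's formula]{Free Wick polynomials and Taylor's formula.\\ An elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wick polynomials, free Appell polynomials, free difference quotient, double tensor algebra, Taylor's formula}
\subjclass[2020]{46L53, 46L54, 16T30}

\maketitle

\section{Introduction}
\label{sect:intro}

Wick polynomials serve in probability theory as centred substitutes for monomials. For a real random variable with finite moments they are singled out by two requirements: they differentiate like the powers of $x$, as in Appell's work \cite{App80}, and all but the constant one have mean zero. In free probability the derivative gives way to Voiculescu's free difference quotient, see \cite{Voi04}. Anshelevich \cite{Ans04,Ans09} defined free Appell polynomials, also called free Wick polynomials, by the corresponding two requirements. He computed their generating function and expanded monomials in terms of them.

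Ebrahimi-Fard and Patras \cite{EP15} proved that the double tensor algebra over a non-commutative probability space is a Hopf algebra. On this basis, Ebrahimi-Fard, Patras, Tapia and Zambotti assembled the free Wick polynomials into a single automorphism $\W$. They characterised it by three properties \cite[Theorem~4.8]{EPTZ22}: it is universal, it is centred, and it commutes with certain derivations. Their existence proof takes the convolution inverse and coassociativity from \cite{EP15}. Uniqueness is obtained by an induction which rebuilds each polynomial from its derivatives and its mean. Later work expands $\W$ over Schr\"oder trees \cite{CV23} and describes the underlying group by power series \cite{EPTZ23}. We know of no other proof of the characterisation.

This note proves it from the definitions alone. The key observation is that the coproduct and the derivations perform the same operation: they remove letters from a word and leave bars in their place. On words with linearly independent letters, the coproduct is therefore a Taylor expansion. The single line \eqref{eq:key} then shows that a map with the three properties must invert an explicit translation operator. This replaces the induction, and no Hopf algebra theory is needed for existence either. The translation operator itself is known: it is the inverse Wick map of \cite{EPTZ22}, and it encodes Anshelevich's expansion of monomials. The argument is modelled on the mean value property of classical Appell polynomials, see \cite{RKO73,Ta15}.

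Section~\ref{sect:classical} recalls that classical argument. Section~\ref{sect:free} contains the definitions, the theorem and its complete proof. Section~\ref{sect:group} is a supplement. It shows that universality may be replaced by the sole requirement that the tensor algebra be preserved, and it identifies the group of characters with a group of translations.

Throughout, $\K$ is a field of characteristic zero, algebras and their morphisms are unital, and $[n]\coloneqq\{1,\dotsc,n\}$. Statement numbers in \cite{EPTZ22} are those of the arXiv version.

\section{Classical Wick polynomials}
\label{sect:classical}

Let $X$ be a real random variable with finite moments. By Taylor's formula, the averaged translation $\tau P(x)\coloneqq\mathbb E\,P(x+X)$ acts on polynomials as
\[
  \tau P(x)=\sum_{k\ge0}\mathbb E\big[P^{(k)}(X)\big]\frac{x^k}{k!}.
\]
It preserves leading terms, so it is invertible. Suppose that $W_0=1$, and that $W_n'=nW_{n-1}$ and $\mathbb E\,W_n(X)=0$ for $n>0$. For $P=W_n$ only the term $k=n$ survives in the sum, and so $W_n=\tau^{-1}(x^n)$. We now carry this computation over to the free case.

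\section{Free Wick polynomials}
\label{sect:free}

The setting is that of \cite[Section~4]{EPTZ22}. A \emph{non-commutative probability space} $(A,\varphi)$ is an algebra $A$, with product $\cdot_A$, and a linear form $\varphi$ such that $\varphi(1_A)=1$. Put $T(A)\coloneqq\bigoplus_{n>0}A^{\otimes n}$ and $\overline T(A)\coloneqq\K\1\oplus T(A)$, and write tensors as words $a_1\dotsm a_n$. The double tensor algebra $H\coloneqq\overline T(T(A))$ is the free algebra on the vector space $T(A)$, with product denoted by a bar. Its unit is identified with the empty word $\1$, so that $\overline T(A)\subset H$. It is graded by the total number of letters.

A \emph{character} is an algebra morphism $H\to\K$. It can be prescribed freely by a linear form on $T(A)$. The characters $\varepsilon$ and $\Phi$ are given, for $n>0$, by
\[
  \varepsilon(a_1\dotsm a_n)\coloneqq0,\qquad
  \Phi(a_1\dotsm a_n)\coloneqq\varphi(a_1\cdot_A\dotsm\cdot_A a_n).
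\]

For a word $w=a_1\dotsm a_n$ and $S\subseteq[n]$, let $w_S$ be the subword formed by the letters with positions in $S$, in their original order. Let $w/S\in H$ be the result of replacing each of these letters in $w$ by a bar, empty factors being units. For instance,
\[
  a_1a_2a_3a_4a_5/\{2,3\}=a_1|a_4a_5,\qquad w/\emptyset=w,\qquad w/[n]=\1.
\]
The coproduct of \cite{EP15} is the algebra morphism $\Delta\colon H\to H\otimes H$ with $\Delta(w)=\sum_S w_S\otimes w/S$, and convolution is $\psi*\chi\coloneqq(\psi\otimes\chi)\Delta$. We use nothing about $\Delta$ beyond this definition.

\begin{definition}
The \emph{translation} by a character $\chi$ is the algebra endomorphism $\tau_\chi\coloneqq(\id\otimes\chi)\Delta$ of $H$. On a word of length $n$,
\begin{equation}
\label{eq:tau}
  \tau_\chi(w)=\sum_{S\subseteq[n]}\chi(w/S)\,w_S.
\end{equation}
\end{definition}

Thus $\psi\circ\tau_\chi=\psi*\chi$. For a character $\chi$, the equation $\Phi*\chi=\varepsilon$ amounts to
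\begin{equation}
\label{eq:inv}
  \chi(w)=-\sum_{\emptyset\ne S\subseteq[n]}\Phi(w_S)\,\chi(w/S)
\end{equation}
for all words $w$ of length $n>0$. The factors of $w/S$ are shorter than $w$, so this recursion has exactly one solution, the convolution inverse $\Phi^{-1}$.

\begin{definition}
The \emph{free Wick map} is $\W\coloneqq\tau_{\Phi^{-1}}=(\id\otimes\Phi^{-1})\Delta$.
\end{definition}

\begin{definition}
A family of linear endomorphisms of $\overline T(A)$, one for each $(A,\varphi)$, is \emph{universal} if it sends $w=a_1\dotsm a_n$ to a linear combination of terms
\[
  \Phi(w_{J_1})\dotsm\Phi(w_{J_p})\,w_I,\qquad [n]=I\sqcup J_1\sqcup\dots\sqcup J_p,
\]
whose coefficients depend neither on $(A,\varphi)$ nor on the letters.
\end{definition}

For a linear form $\zeta$ on $A$, let $\partial_\zeta$ be the derivation of $H$ with
\[
  \partial_\zeta(a_1\dotsm a_n)=\sum_{j=1}^n\zeta(a_j)\;a_1\dotsm a_{j-1}|a_{j+1}\dotsm a_n.
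\]
The derivation $\partial_a$ which \cite{EPTZ22} attaches to a decomposition $A=\K a\oplus A'$ is $\partial_\zeta$ for the form with $\zeta(a)=1$ and $\ker\zeta=A'$. Every non-zero $\zeta$ arises in this way.

\begin{proposition}
\label{prp:commute}
Each translation $\tau_\chi$ is an automorphism of $H$, maps $\overline T(A)$ onto itself, and commutes with every $\partial_\zeta$.
\end{proposition}

\begin{proof}
By \eqref{eq:tau}, $\tau_\chi(w)$ is $w$ plus shorter words. Hence $\tau_\chi-\id$ lowers the degree, and $\tau_\chi$ is bijective both on $H$ and on $\overline T(A)$.

By the Leibniz rule, it suffices to check commutation on a word $w$. Fix a position $j$ and write $w=ua_jv$. Choosing $S\ni j$ means choosing sets $S'$ and $S''$ of positions in $u$ and $v$, and then $w_S=u_{S'}a_jv_{S''}$ and $w/S=(u/S')|(v/S'')$. So the terms of $\partial_\zeta\tau_\chi(w)$ in which $a_j$ is differentiated add up to
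\[
  \zeta(a_j)\sum_{S',S''}\chi(u/S')\,\chi(v/S'')\;u_{S'}|v_{S''}=\zeta(a_j)\,\tau_\chi(u|v).
\]
Summing over $j$ gives $\tau_\chi\partial_\zeta(w)$.
\end{proof}

\begin{lemma}[Taylor's formula]
\label{lem:taylor}
Let $w=a_1\dotsm a_n$ have linearly independent letters. Choose linear forms with $\zeta_i(a_j)=\delta_{ij}$, and let $\partial_S$ be the composite of the $\partial_{\zeta_i}$, $i\in S$, in any order. Then, for every character $\chi$ and every linear combination $P$ of the subwords $w_I$,
\[
  \tau_\chi(P)=\sum_{S\subseteq[n]}\chi(\partial_SP)\,w_S.
\]
\end{lemma}

\begin{proof}
By linearity, take $P=w_I$. The derivation $\partial_{\zeta_i}$ replaces the letter $a_i$ by a bar, and gives zero if $a_i$ is absent. Thus $\partial_Sw_I=0$ unless $S\subseteq I$, in which case it is $w_I$ with the letters $a_i$, $i\in S$, replaced by bars. The formula is now \eqref{eq:tau} for the word $w_I$.
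\end{proof}

\begin{theorem}[{\cite[Theorem~4.8]{EPTZ22}}]
\label{thm:main}
There is exactly one way to assign to each non-commutative probability space $(A,\varphi)$ an algebra automorphism $F$ of $H$ so that
\begin{enumerate}
\item[(i)] the maps $F$ restrict to a universal family of endomorphisms of $\overline T(A)$;
\item[(ii)] $F$ is centred, that is, $\Phi\circ F=\varepsilon$;
\item[(iii)] $\partial_a\circ F=F\circ\partial_a$ for every decomposition $A=\K a\oplus A'$.
\end{enumerate}
It is given by $F=\W$. Moreover, $\W=\tau_\Phi^{-1}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prp:commute}, $\W$ is an automorphism satisfying (iii). Property (ii) is the equation defining $\Phi^{-1}$. Iterating \eqref{eq:inv} expresses $\Phi^{-1}$ of a word as a fixed combination of products of moments of subwords which partition it. Inserting this in \eqref{eq:tau} gives (i).

Now let $F$ be any family satisfying (i)--(iii), and let $w=a_1\dotsm a_n$. We claim that $\tau_\Phi F(w)=w$. If the letters are linearly independent, then Lemma~\ref{lem:taylor} applies to $F(w)$ by (i). Using (iii) and then (ii), we get
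\begin{equation}
\label{eq:key}
  \tau_\Phi F(w)=\sum_S\Phi(\partial_SFw)\,w_S=\sum_S\Phi(F\partial_Sw)\,w_S=\sum_S\varepsilon(\partial_Sw)\,w_S=w,
\end{equation}
since $\partial_Sw=w/S$ still contains a letter unless $S=[n]$.

For arbitrary letters, let $p\colon\K\langle x_1,\dotsc,x_n\rangle\to A$ be the algebra morphism $x_i\mapsto a_i$. Then \eqref{eq:key} holds for the word $x_1\dotsm x_n$ over the space $(\K\langle x_1,\dotsc,x_n\rangle,\varphi\circ p)$. Applying $p$ letter by letter preserves moments, so it commutes with the universal families $F$ and $\tau_\Phi$. This proves the claim.

Words generate $H$, so $F=\tau_\Phi^{-1}$. This holds for every family satisfying (i)--(iii), and in particular for $\W$.
\end{proof}

\begin{remark}
The identity $\W\circ\tau_\Phi=\id$ reads $\id=(\W\otimes\Phi)\Delta$, which is the implicit form of the definition of $\W$ in \cite{EPTZ22}. So the proof covers both forms of that definition and shows that they agree.
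\end{remark}

\section{Characters as translations}
\label{sect:group}

Theorem~\ref{thm:main} compares all probability spaces at once. A separate argument shows that one space is enough. Fix $(A,\varphi)$, and let $\mathcal C$ be the set of algebra endomorphisms of $H$ which map $\overline T(A)$ into itself and commute with every $\partial_\zeta$.

\begin{theorem}
\label{thm:strong}
Let $\Psi$ be a character. If $F,F'\in\mathcal C$ and $\Psi\circ F=\Psi\circ F'$, then $F=F'$. In particular, $\W$ is the only centred element of $\mathcal C$.
\end{theorem}

\begin{proof}
Fix a basis of $A$ and take all letters from it. We first observe:
\begin{equation}
\label{eq:deg}
  \text{if $P\in\overline T(A)$ and $\partial_\zeta P\in\overline T(A)$ for all $\zeta$, then $\deg P\le2$.}
\end{equation}
Indeed, let $k\ge3$ and let $\zeta$ be the coordinate form of $b_2$. The coefficient of $b_1\dotsm b_k$ in $P$ equals that of $b_1|b_3\dotsm b_k$ in $\partial_\zeta P$, which is zero.

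Put $D\coloneqq F-F'$, so that $D(\1)=0$. Let $n\ge1$ and suppose that $D$ vanishes on words of length less than $n$, hence on their products. For $w=a_1\dotsm a_n$ and a further letter $a_0$, commuting $D$ with $\partial_\zeta$ gives $\partial_\zeta D(w)=0$ and
\begin{equation}
\label{eq:next}
  \partial_\zeta D(a_0w)=\zeta(a_0)\,D(w)+\zeta(a_n)\,D(a_0\dotsm a_{n-1}).
\end{equation}
The right-hand side lies in $\overline T(A)$. Hence $\deg D(a_0w)\le2$ by \eqref{eq:deg}, and both sides of \eqref{eq:next} have degree at most one.

Let $\zeta$ be the coordinate form of $a_0$. If $\dim A>1$, choose $a_0\ne a_n$, so that the right-hand side is $D(w)$. If $\dim A=1$, all letters coincide and it is $2D(w)$. In either case $D(w)=c\1+b$ with $c\in\K$ and $b\in A$. Since all derivatives of $D(w)$ vanish, $b=0$, and then $c=\Psi(D(w))=0$. By induction $F$ and $F'$ agree on all words, and so on $H$.
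\end{proof}

\begin{corollary}
The map $\chi\mapsto\tau_\chi$ is a bijection from the characters onto $\mathcal C$, and $\tau_\chi\circ\tau_\psi=\tau_{\chi*\psi}$. Under this bijection the characters form a group for convolution, isomorphic to $(\mathcal C,\circ)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prp:commute} and \eqref{eq:tau}, we have $\tau_\chi\in\mathcal C$ and $\varepsilon\circ\tau_\chi=\chi$. Theorem~\ref{thm:strong} with $\Psi=\varepsilon$ then gives $F=\tau_{\varepsilon\circ F}$ for each $F\in\mathcal C$. For $F=\tau_\chi\circ\tau_\psi$ we have $\varepsilon\circ F=\chi\circ\tau_\psi=\chi*\psi$. Finally, $\mathcal C$ is a group, because $\tau_\chi^{-1}\in\mathcal C$ by Proposition~\ref{prp:commute}.
\end{proof}

The right action of characters on endomorphisms $L$ of $\overline T(A)$ in \cite[Proposition~8.1]{EPTZ22} is thus the composition $L\mapsto L\circ\tau_\chi$ in this group.

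\begin{remark}
One has $\partial_\zeta(ab-ba)=0$ for all $a,b\in A$ and all $\zeta$. Derivatives therefore need not determine an element of $\overline T(A)$ up to a constant, which is why \eqref{eq:next} looks at words with one more letter.

The requirement that $\overline T(A)$ be preserved cannot be dropped from Theorem~\ref{thm:strong}. The algebra endomorphism $U(a_1\dotsm a_n)\coloneqq a_1|\dotsm|a_n$ commutes with every $\partial_\zeta$ and satisfies $\varepsilon\circ U=\varepsilon$. So $\W\circ U$ is centred and commutes with the derivations, but it differs from $\W$.
\end{remark}

\end{document}
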